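\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\frg{{\mathfrak g}}
\newcommand\gc{{\mathfrak g}_{\mathbb C}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frq{{\mathfrak q}}
\newcommand\bq{\bar{\mathfrak q}}
\newcommand\frr{{\mathfrak r}}
\newcommand\slc{{\mathfrak{sl}(2,\C)}}
\newcommand\nre{\nabla^{\varepsilon,\rho}}
\newcommand\db{{\bar{\partial}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Inner automorphisms and closed $(3,0)$-forms]{Inner automorphisms and six dimensional Lie algebras with closed $(3,0)$-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Otal and Ugarte that $\mathfrak{so}(3,1)$ is the only $6$-dimensional unimodular non-solvable Lie algebra having a complex structure with non-zero closed $(3,0)$-form. The proof rests on the fact that the subalgebras of $(1,0)$- and $(0,1)$-vectors remain complementary when one of them is moved by an inner automorphism. It uses no list of real Lie algebras and no structure constants, and it also determines the complex structure. As an application, we recover their theorem on non-flat instantons in the plane of metric connections $\nre$, without using the classification of the nilpotent and solvable cases.
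\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many compact non-K\"ahler manifolds with holomorphically trivial canonical bundle arise as quotients $M=\Gamma\backslash G$ of a Lie group by a cocompact lattice. The Lie algebra $\frg$ of $G$ is then unimodular \cite{Milnor}, and an invariant holomorphic volume form on $M$ is the same as a non-zero closed $(n,0)$-form on $\frg$. In real dimension six, the Lie algebras carrying such a form were studied by Salamon \cite{S} in the nilpotent case and by Fino, Otal and Ugarte \cite{FOU} in the solvable case. The main theorem of Otal and Ugarte \cite[Thm.~2.9]{OU} settles the remaining case: the only unimodular non-solvable example is $\mathfrak{so}(3,1)$, that is, $\slc$ regarded as a real Lie algebra.

The proof in \cite{OU}, which is the only one we know of, starts from the list of the sixteen unimodular non-solvable Lie algebras of dimension six. Fifteen of them are excluded by computing Hitchin's invariants \cite{Hitchin} of a generic closed $3$-form, in part with computer algebra. Our goal is to replace this analysis by a single argument.

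In Section~\ref{sec-main} we consider the splitting $\gc=\frq\oplus\bq$ defined by the complex structure, and we observe that $\gc=\varphi(\frq)\oplus\bq$ for every inner automorphism $\varphi$ of $\gc$ (see Lemma~\ref{key}). Three applications of this observation, each combined with a textbook conjugacy statement, show that $\frq$ is simple, that $\gc$ is semisimple, and that $\frq$ is an ideal. This is the whole proof (see Theorem~\ref{main}).

The lemma starts from the non-exactness of $\Psi\wedge\bar\Psi$, for $\Psi$ a closed complex volume form, which was used in \cite{FOU} to obtain the bound $b_3(\frg)\geq2$. It is also close in spirit to the work of Onishchik \cite{Oni} and Koszul \cite{Koszul} on sums of two reductive subalgebras, where the stability of a decomposition under inner automorphisms is classical. Once $\frq$ is known to be simple, our last two steps are special cases of results in \cite[Thm.~2.7]{BDM} and \cite{Koszul}. We do not use those results, since the lemma gives both steps in a few lines.

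\smallskip

As an application, we consider the instanton condition coming from the Hull-Strominger system. Invariant balanced structures whose Bismut connection is a non-flat instanton were found in \cite{FIUV,OUV} on three Lie algebras, namely $\frh_3$, $\frg_7$ and $\mathfrak{so}(3,1)$. By \cite[Thm.~3.5]{OU}, no other Lie algebra occurs for any connection in the plane $\nre$ introduced in \cite{OUV}. The proof given there computes the curvature of each family of balanced structures in the nilpotent and solvable classifications. In Sections~\ref{sec-inst} and~\ref{sec-solv} we prove this theorem without those classifications, and we obtain at the same time that the connection must be the Bismut connection, as conjectured in \cite[Section~7]{OUV} (see Theorem~\ref{instanton}). The closest results are due to Ivanov and Ugarte \cite{IU}, who show that in this setting the Bismut connection is an instanton exactly when its torsion is parallel, and to Zhao and Zheng \cite{ZZ}, who describe the balanced threefolds with parallel Bismut torsion. We point out below where our argument overlaps with theirs.

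\section{Closed $(3,0)$-forms on non-solvable Lie algebras}\label{sec-main}

\noindent
This section contains the complete proof of the classification theorem. It does not depend on the rest of the paper.

\subsection{Preliminaries}

Let $\frg$ be a real Lie algebra of dimension $2n$. By a form we mean an element of $\bigwedge\gc^*$, with the differential determined by $d\alpha(x,y)=-\alpha([x,y])$ on $1$-forms. A complex structure $J$ on $\frg$ gives a vector space splitting $\gc=\frq\oplus\bq$ into two subalgebras, the eigenspaces of $J$ for $i$ and $-i$. A non-zero $(n,0)$-form $\Psi$ satisfies $\Psi\wedge\bar\Psi\neq0$, and $\iota_x\Psi=0$ for every $x\in\bq$.

A Lie algebra is \emph{unimodular} if $\tr\ad_x=0$ for all $x$. Since $d\iota_x\nu=-(\tr\ad_x)\,\nu$ for a volume form $\nu$, this means that every exact form of top degree is zero. An automorphism of a complex Lie algebra is \emph{inner} if it is a product of automorphisms $e^{\ad_x}$. In particular, the inner automorphisms of a quotient of $\gc$ lift to inner automorphisms of $\gc$.

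Besides Lie's theorem, we use the following standard facts (see for instance \cite{Jac}).
\begin{enumerate}
\item[(a)] The only non-zero complex semisimple Lie algebras of dimension at most $6$ are $\slc$ and $\slc\oplus\slc$. Every automorphism of $\slc$ is inner.
\item[(b)] (Malcev) Given two subalgebras complementary to the radical of a complex Lie algebra, some inner automorphism maps the first onto the second.
\end{enumerate}

\subsection{A transversality lemma}

\begin{lemma}\label{key}
Let $\frg$ be a unimodular Lie algebra of dimension $2n$ endowed with a complex structure with a non-zero closed $(n,0)$-form $\Psi$. Then $\gc=\varphi(\frq)\oplus\bq$ for every inner automorphism $\varphi$ of $\gc$.
\end{lemma}

\begin{proof}
By Cartan's formula, the pull-back by $e^{\ad_x}$ is the exponential of $-(d\iota_x+\iota_xd)$, so it changes a closed form by an exact one. Hence $\varphi^*\Psi-\Psi$ is exact, and so is its product with the closed form $\bar\Psi$. By unimodularity,
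$$
\varphi^*\Psi\wedge\bar\Psi=\Psi\wedge\bar\Psi\neq0 .
$$
If $x\in\frq$ and $\varphi(x)\in\bq$, then $\iota_x$ annihilates both factors of the volume form on the left, so $x=0$. Thus the $n$-dimensional subspaces $\varphi(\frq)$ and $\bq$ meet trivially.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
A $6$-dimensional unimodular non-solvable Lie algebra $\frg$ has a complex structure $J$ with a non-zero closed $(3,0)$-form if and only if $\frg\cong\mathfrak{so}(3,1)$. Moreover, for any such $J$ the subalgebras $\frq$ and $\bq$ are ideals of $\gc$, and $(\frg,J)$ is isomorphic to $\slc$ with its natural complex structure.
\end{theorem}

\begin{proof}
Any complex trilinear alternating form on $\slc$ is closed, because its differential is a complex multilinear $4$-form on a space of complex dimension $3$. This proves the existence.

Conversely, let $J$ be as in the statement and let $\frr$ be the radical of $\gc$. Since $\frg$ is not solvable, (a) shows that $\gc/\frr$ is $\slc$ or $\slc\oplus\slc$. In both cases there is a surjective homomorphism $\pi\colon\gc\to\slc$.

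\smallskip

\noindent $\bullet$ \emph{The subalgebras $\frq$ and $\bq$ are isomorphic to $\slc$.} Suppose that one of them, and hence also the other, is solvable. By Lie's theorem, each of $\pi(\frq)$ and $\pi(\bq)$ preserves a line in $\C^2$. As ${\rm SL}(2,\C)$ is transitive on lines, there is an inner automorphism $\varphi$ of $\gc$ such that $\pi(\varphi(\frq))$ and $\pi(\bq)$ preserve the same line. This is absurd, since their sum is $\slc$ by Lemma~\ref{key}. So $\frq$ and $\bq$ are non-solvable of dimension $3$, and the claim follows from~(a).

\smallskip

\noindent $\bullet$ \emph{The radical $\frr$ is zero.} Otherwise $\frr$ has codimension $3$. The simple subalgebras $\frq$ and $\bq$ meet $\frr$ trivially, so both are complementary to it. By (b), an inner automorphism maps $\frq$ onto $\bq$, contradicting Lemma~\ref{key}.

\smallskip

\noindent $\bullet$ \emph{The subalgebras $\frq$ and $\bq$ are ideals.} We now have $\gc=\slc\oplus\slc$. Since $\frq$ is simple, its projection to each summand is zero or bijective. So $\frq$ is either a summand or the graph of an automorphism of $\slc$, and the same holds for $\bq$. Any two such graphs differ by an automorphism of the second summand, which is inner by (a). By Lemma~\ref{key}, $\frq$ and $\bq$ cannot both be graphs. Hence one of them is an ideal, and then so is its complex conjugate.

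\smallskip

Finally, the map $\frg\to\gc/\bq\cong\slc$ is an isomorphism of real Lie algebras, and it carries $J$ to multiplication by $i$.
\end{proof}

\section{The instanton condition on balanced Lie algebras}\label{sec-inst}

\noindent
We now turn to the application. From here on $\frg$ is a $6$-dimensional unimodular Lie algebra, $J$ is a complex structure with a non-zero closed $(3,0)$-form $\Psi$, and $g$ is a Hermitian metric whose fundamental form $F$ is \emph{balanced}, i.e.\ $dF^2=0$. The connections of \cite{OUV} form the affine plane
$$
\nre=(1-2\varepsilon-2\rho)\,\nabla^{LC}+2\varepsilon\,\nabla^++2\rho\,\nabla^c,\qquad(\varepsilon,\rho)\in\R^2,
$$
through the Levi-Civita, Bismut and Chern connections. A connection with curvature $R$ is an \emph{instanton} if $R$ is a form of bidegree $(1,1)$ and $R\wedge F^2=0$. Describing a Lie algebra by the differentials of a basis of $1$-forms, we put
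$$
\frh_3=(0,0,0,0,0,e^{12}+e^{34}),\qquad
\frg_7=(e^{24}+e^{35},e^{46},e^{56},-e^{26},-e^{36},0).
$$
The following result contains \cite[Thm.~3.5]{OU}, where the Lie group is assumed to have a lattice.

\begin{theorem}\label{instanton}
If $\nre$ is a non-flat instanton, then $(\varepsilon,\rho)=(\frac12,0)$ and $\frg$ is isomorphic to $\frh_3$, $\frg_7$ or $\mathfrak{so}(3,1)$.
\end{theorem}

In this section we derive the general identities and treat the non-solvable case. The solvable case is left to Section~\ref{sec-solv}.

\subsection{Trace identities}

The letters $X,Y,Z$ will denote elements of $\frq$. We extend $g$ bilinearly to $\gc$ and take adjoints with respect to $\langle x,y\rangle=g(x,\bar y)$. Let $\{Z_k\}_{k=1}^3$ be any unitary basis of $\frq$, with dual $(1,0)$-forms $\omega^k$. An invariant metric connection is a linear map $x\mapsto\nabla_x\in{\rm End}(\gc)$. It satisfies $\nabla_{\bar x}=-\nabla_x^*$, and its curvature is $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

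The connections $\nabla^c$ and $\nabla^+$ preserve $\frq$. Let $D_X=\nabla^c_X|_{\frq}$, and let
$$
T_XY=T(X,Y)=D_XY-D_YX-[X,Y]
$$
be the Chern torsion. We recall the standard formulas (see \cite{Gau} or \cite[Section~2]{ZZ})
\begin{equation}\label{chern}
[\bar X,Y]^{1,0}=\nabla^c_{\bar X}Y=-D_X^*Y,\qquad \nabla^+_X|_{\frq}=D_X-T_X .
\end{equation}
The first one says that $\bar X\mapsto-D_X^*$ is the representation of $\bq$ on $\gc/\bq\cong\frq$. Therefore $D$ is a representation of $\frq$.

\begin{lemma}\label{traces}
The Lie algebra $\frq$ is unimodular, $\sum_k[Z_k,\bar Z_k]=0$, and
$$
\tr D_X=\tr(Y\mapsto D_YX)=\tr T_X=0 .
$$
\end{lemma}

\begin{proof}
We have $0=d\Psi(\bar X,Z_1,Z_2,Z_3)=(\tr D_X^*)\,\Psi(Z_1,Z_2,Z_3)$, so $\tr D_X=0$. Thus $\ad_{\bar X}$ is traceless on $\gc/\bq$ as well as on $\gc$, which shows that $\bq$, and hence $\frq$, is unimodular.

For every $1$-form $\alpha$, the $6$-form $d\alpha\wedge F^2$ is exact and so vanishes. This means that $\sum_kd\alpha(Z_k,\bar Z_k)=0$, and we get $\sum_k[Z_k,\bar Z_k]=0$. By \eqref{chern} it follows that $\sum_kD_{Z_k}^*Z_k=0$, that is, $\sum_k\langle D_{Z_k}X,Z_k\rangle=0$. All three terms in the definition of $T_X$ are therefore traceless.
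\end{proof}

We use the basis $\{Z_k\}$ to identify $\frq$ with $\C^3$, endowed with its bilinear cross product, and we write
$$
T(X,Y)=A(X\times Y),\qquad C_XY=X\times Y .
$$
Since $\tr(AC_X)=\tr T_X=0$ and $C_X$ runs over all skew-symmetric matrices, the matrix $A$ is symmetric. This observation is due to Zhou and Zheng (see \cite[Lemma~2.1]{ZZ}). It implies that $T$ satisfies the Jacobi identity, because the cyclic sum of $T(T(Z_1,Z_2),Z_3)$ equals $A\big(\sum_kAZ_k\times Z_k\big)=0$.

\subsection{Reduction to the Gauduchon line}

For the rest of the paper $\nabla=\nre$ is an instanton and $u=2\varepsilon$. The instanton condition reads $R(X,Y)=0$ and $\sum_kR(Z_k,\bar Z_k)=0$. By Lemma~\ref{traces}, it becomes
\begin{equation}\label{HYM}
[\nabla_X,\nabla_Y]=\nabla_{[X,Y]},\qquad \sum_k[\nabla_{Z_k},\nabla_{Z_k}^*]=0 .
\end{equation}
Part (i) of the next lemma is the usual argument showing that a zero of the moment map is a completely reducible representation (compare \cite{King}).

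\begin{lemma}\label{reduction}
{\rm (i)} A complex subspace $W\subset\gc$ invariant under all the $\nabla_X$ is also invariant under their adjoints.

{\rm (ii)} The connection $\nabla$ preserves $\frq$, and $P_X:=\nabla_X|_{\frq}$ equals $D_X-uT_X$. If $T\neq0$, then $\rho=\frac12-\varepsilon$.
\end{lemma}

\begin{proof}
Write $\nabla_{Z_k}=\left(\begin{smallmatrix}E_k&B_k\\0&*\end{smallmatrix}\right)$ on $W\oplus W^\perp$. The upper left block of the second equation in \eqref{HYM} is $\sum_k([E_k,E_k^*]+B_kB_k^*)=0$. Taking the trace we get $B_k=0$ for all $k$, which proves (i).

The subalgebra $\frq$ is its own $g$-orthogonal, so the Koszul formula gives $\nabla^{LC}_XY\in\frq$. Hence $\frq$ is invariant under all the $\nabla_X$, and by (i) under all the $\nabla_{\bar X}$. Consequently $0=\nabla J=(1-2\varepsilon-2\rho)\nabla^{LC}J$. If the metric is K\"ahler, then $T=0$ and $\nabla=\nabla^c$. Otherwise $\rho=\frac12-\varepsilon$ and $\nabla=(1-u)\nabla^c+u\nabla^+$, so (ii) follows from \eqref{chern}.
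\end{proof}

By this lemma and \eqref{chern}, the structure equations of $\frg$ are determined by $P$ and $T$:
\begin{equation}\label{structure}
\begin{aligned}
{[X,Y]}&=P_XY-P_YX+(2u-1)\,T(X,Y),\\
d\omega^j(\bar X,Y)&=\langle Y,(P_X+uT_X)Z_j\rangle .
\end{aligned}
\end{equation}

\subsection{The torsion of an instanton}

The first identity below says that $\nabla_ZT=0$. For the Bismut connection it also follows from \cite{IU}.

\begin{proposition}\label{torsion}
If $u\neq0$, then $P_ZA+AP_Z^t=0$ and $(u-1)\,AC_ZA=0$ for every $Z\in\frq$.
\end{proposition}

\begin{proof}
Both $P$ and $D=P+uT$ are representations of $\frq$. Subtracting the corresponding identities and dividing by $u$, we obtain
$$
[P_X,T_Y]-[P_Y,T_X]+u\,[T_X,T_Y]=T_{[X,Y]} .
$$
Now we substitute $[X,Y]$ from \eqref{structure}, and we use $[T_X,T_Y]=T_{T(X,Y)}$ and $(\nabla_XT)(Y,\cdot)=[P_X,T_Y]-T_{P_XY}$. The result is
$$
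(\nabla_XT)(Y,Z)+(\nabla_YT)(Z,X)=(u-1)\,T(T(X,Y),Z).
$$
Summing cyclically and using the Jacobi identity for $T$, we see that the cyclic sum of $(\nabla_XT)(Y,Z)$ vanishes. So the last equation reduces to $(\nabla_ZT)(X,Y)=(u-1)\,T(Z,T(X,Y))$. Since $P_Z$ is traceless, we have $P_ZX\times Y+X\times P_ZY=-P_Z^t(X\times Y)$, and in matrix form the equation is
$$
P_ZA+AP_Z^t=(u-1)\,AC_ZA .
$$
The left side is symmetric and the right side is skew-symmetric, so both vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{instanton} for non-solvable $\frg$]
By Theorem~\ref{main}, $\frg\cong\mathfrak{so}(3,1)$ and $[\bq,\frq]=0$. Hence $D=0$ and $T(X,Y)=-[X,Y]$. As $[\frq,\frq]=\frq$, the matrix $A$ is invertible. Since $\nabla$ is not flat and $P=-uT$, we have $u\neq0$. Proposition~\ref{torsion} gives $u=1$, and then $\rho=0$ by Lemma~\ref{reduction}.
\end{proof}

\section{Instantons on balanced solvable Lie algebras}\label{sec-solv}

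\noindent
In this section we finish the proof of Theorem~\ref{instanton}. We suppose that $\frg$ is solvable (possibly nilpotent) and that the instanton $\nabla$ is not flat.

By Lie's theorem, the $P_X$ preserve a complete flag in $\frq$, and by Lemma~\ref{reduction} so do their adjoints. We can therefore choose the unitary basis so that
$$
P_XZ_j=\lambda_j(X)Z_j,\qquad j=1,2,3,
$$
for certain $(1,0)$-forms $\lambda_j$. They vanish on $[\frq,\frq]$, that is, $\partial\lambda_j=0$. By Lemma~\ref{traces}, the maps $P_X$ and $Y\mapsto P_YZ_j$ are traceless, so $\lambda_1+\lambda_2+\lambda_3=0$ and $\lambda_j(Z_j)=0$. Hence
\begin{equation}\label{weights}
\lambda_1=c\,\omega^3-b\,\omega^2,\qquad\lambda_2=a\,\omega^1-c\,\omega^3,\qquad\lambda_3=b\,\omega^2-a\,\omega^1,
\end{equation}
with $a,b,c\in\C$. The curvature acts on $Z_j$ by the $2$-form $d(\lambda_j-\bar\lambda_j)$, so the $\lambda_j$ are not all closed. In particular, after a cyclic permutation of the basis we may assume that $c\neq0$.

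We first exclude the Chern connection.

\begin{proposition}\label{not-chern}
We have $u\neq0$ and $T\neq0$.
\end{proposition}

\begin{proof}
If $uT=0$, then \eqref{structure} gives $\db\omega^j=\bar\lambda_j\wedge\omega^j$. Moreover $\partial\omega^{12}=0$, because $\frq$ is unimodular. So $d\omega^{12}=-\bar\lambda_3\wedge\omega^{12}$, and $d^2=0$ implies $d\bar\lambda_3\wedge\omega^{12}=0$. Conjugating and using \eqref{weights}, we get
$$
0=(b\,\bar\lambda_2\wedge\omega^2-a\,\bar\lambda_1\wedge\omega^1)\wedge\omega^{\bar1\bar2}
=-\bar c\;\omega^{\bar3}\wedge(a\,\omega^1+b\,\omega^2)\wedge\omega^{\bar1\bar2}.
$$
Thus $a=b=0$. But then $\lambda_3=0$ and $d\lambda_1=-d\lambda_2=c\,\db\omega^3=0$, a contradiction.
\end{proof}

The next proposition completes the proof of Theorem~\ref{instanton}. The structures found in its proof belong to the class called \emph{middle type} in \cite{ZZ}, where the unimodular Lie algebras of that class are determined.

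\begin{proposition}
We have $(\varepsilon,\rho)=(\frac12,0)$, and $\frg$ is isomorphic to $\frh_3$ or $\frg_7$.
\end{proposition}

\begin{proof}
By Propositions~\ref{torsion} and~\ref{not-chern}, $(\lambda_i+\lambda_j)A_{ij}=0$ for all $i,j$. Since $\lambda_1$ and $\lambda_2$ are non-zero, the only entries of $A$ that can be non-zero are $p=A_{12}=A_{21}$ and $r=A_{33}$, and they satisfy $p\lambda_3=r\lambda_3=0$. As $A\neq0$, we get $\lambda_3=0$. Therefore $\lambda_1=-\lambda_2=c\,\omega^3$, which gives $\partial\omega^3=0$ and $d\omega^3\neq0$. The torsion is
$$
T(Z_3,Z_1)=pZ_1,\qquad T(Z_3,Z_2)=-pZ_2,\qquad T(Z_1,Z_2)=rZ_3,
$$
and from \eqref{structure} we obtain
$$
d\omega^3=(1-2u)\,r\,\omega^{12}+u\,\bar p\,(\omega^{1\bar1}-\omega^{2\bar2}).
$$
Hence $(1-2u)r=0$ and $p\neq0$. Now $AC_{Z_3}AZ_1=-p^2Z_2\neq0$, so Proposition~\ref{torsion} forces $u=1$. It follows that $r=0$ and, by Lemma~\ref{reduction}, that $(\varepsilon,\rho)=(\frac12,0)$.

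With $\theta=(c+p)\,\omega^3-(\bar c+\bar p)\,\omega^{\bar3}$, the equations \eqref{structure} become
$$
d\omega^1=-\theta\wedge\omega^1,\qquad d\omega^2=\theta\wedge\omega^2,\qquad d\omega^3=\bar p\,(\omega^{1\bar1}-\omega^{2\bar2}).
$$
Define a real basis by $\omega^1=e^1+ie^2$, $\omega^2=e^3-ie^4$ and $\omega^3=\bar p\,(e^5-2ie^6)$. Then $de^5=0$, $de^6=e^{12}+e^{34}$, and $\theta=i(\kappa e^5+\kappa'e^6)$ with $\kappa,\kappa'\in\R$. The condition $d^2\omega^1=0$ gives $d\theta\wedge\omega^1=0$, so $\kappa'=0$. We conclude that
$$
\frg=(-\kappa e^{25},\,\kappa e^{15},\,-\kappa e^{45},\,\kappa e^{35},\,0,\,e^{12}+e^{34}).
$$
For $\kappa=0$ this is $\frh_3$. For $\kappa\neq0$, the ordered basis $(e^6,e^1,e^3,e^2,e^4,-\kappa e^5)$ satisfies the structure equations of $\frg_7$.
\end{proof}

\end{document}
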